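\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25.4mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{conj}{Conjecture}
\newtheorem{claim}{Claim}[lemma]
\newcommand{\pf}[1]{\noindent{\it Proof of #1}.~}
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\ecl}{$\Diamond$\medskip}

\begin{document}

\title{Reed's conjecture for expansions of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{expansion} of a graph $H$ is obtained by substituting an arbitrary graph for each vertex of $H$. Reed conjectured that every graph satisfies $\chi\le\lceil\frac12(\Delta+1+\omega)\rceil$. We prove this, and King's local strengthening of it, for every expansion of a graph without isolated vertices that is odd-hole-free, $3K_1$-free, a line graph of a multigraph, or a proper circular-arc graph. Nothing is assumed about the substituted graphs, and the bound is tight. This settles the conjecture for expansions of odd holes and for well-hooped graphs, two cases left open by Fouquet and Vanherpe. It also follows that the conjecture holds for ($P_5$,\,house)-free graphs and for ($P_5$,\,bull)-free graphs.
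\end{abstract}

\section{Introduction}

Graphs in this paper are finite, simple and nonnull. The chromatic number, the clique number and the maximum degree of a graph $G$ are denoted by $\chi(G)$, $\omega(G)$ and $\Delta(G)$. The chromatic number lies between $\omega(G)$ and $\Delta(G)+1$, and Reed \cite{Reed} conjectured that it lies in the lower half of this range.

\begin{conj}\label{c:reed}
Every graph $G$ satisfies $\chi(G)\le\lceil\frac12(\Delta(G)+1+\omega(G))\rceil$.
\end{conj}

For a vertex $v$ of $G$, let $d_G(v)$ be its degree and let $\omega_G(v)$ be the size of a largest clique containing it. Put
\[
\gamma_G(v):=d_G(v)+1+\omega_G(v),\qquad \gamma(G):=\max_{v\in V(G)}\gamma_G(v).
\]
King \cite{King} proposed the following strengthening.

\begin{conj}\label{c:king}
Every graph $G$ satisfies $\chi(G)\le\lceil\frac12\gamma(G)\rceil$, that is, $\gamma(G)\ge 2\chi(G)-1$.
\end{conj}

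The fractional versions of both conjectures are true, by work of Reed and McDiarmid; see \cite{King,MR}. For arbitrary graphs, a recent preprint \cite{Palette} gives $\chi\le\lceil\frac34(\Delta+1)+\frac14\omega\rceil$. Conjecture~\ref{c:reed} was proved for odd-hole-free graphs by Aravind, Karthick and Subramanian \cite{AKS}, and for claw-free graphs by King and Reed \cite{KR}. Conjecture~\ref{c:king} is known for $3K_1$-free graphs \cite{King} and for quasi-line graphs \cite{CKPS}; see also \cite{EK}. For partial results on $P_5$-free graphs, see \cite{AKS,BGS,FV1,Sch}.

Let $H$ be a graph. A graph $G$ is an \emph{expansion} of $H$ if $V(G)$ can be partitioned into nonempty sets $V_i$, $i\in V(H)$, such that for distinct $i,j$, all edges between $V_i$ and $V_j$ are present when $ij\in E(H)$, and none is present otherwise. The graphs $M_i:=G[V_i]$ are the \emph{parts}. If every part is complete, then $G$ is a \emph{clique-blowup} of $H$.

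Every graph is an expansion of $K_1$. In contrast, Rabern \cite{Rab} showed that every expansion of $K_2$ satisfies Conjecture~\ref{c:reed}, whatever its two parts are. Fouquet and Vanherpe \cite{FV2} proved the conjecture for expansions of connected bipartite graphs with at least two vertices, and for expansions of $C_5$. For longer odd holes they obtained it under restrictions on the parts, and with one extra color in general. This leaves the following question.

\begin{problem}\label{p:hole}
Does every expansion of an odd hole satisfy Conjecture~\ref{c:reed}?
\end{problem}

A graph is \emph{well-hooped} if, for every odd hole $C$ and every vertex $x$ outside $C$, the neighborhood of $x$ in $C$ is empty, or is all of $C$, or consists of three consecutive vertices, or consists of two vertices at distance two on $C$. This class contains all odd-hole-free graphs and all ($P_5$,\,house)-free graphs. Fouquet and Vanherpe \cite{FV1} introduced it, treated several subclasses, and left the general case open.

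\begin{problem}\label{p:hoop}
Does every well-hooped graph satisfy Conjecture~\ref{c:reed}?
\end{problem}

We answer both questions affirmatively. Call a graph \emph{basic} if it is odd-hole-free, or $3K_1$-free, or the line graph of a loopless multigraph, or a proper circular-arc graph. An \emph{atom} is a connected graph that cannot be disconnected by deleting a clique. Our main result is the following; it applies in particular when $H$ itself is basic.

\begin{thm}\label{t:main}
Let $H$ be a graph without isolated vertices such that every induced subgraph of $H$ that is an atom is basic. Then every expansion $G$ of $H$ satisfies $\chi(G)\le\lceil\frac12\gamma(G)\rceil$.
\end{thm}

\begin{thm}\label{t:classes}
If $G$ is well-hooped, ($P_5$,\,house)-free, or ($P_5$,\,bull)-free, then $\chi(G)\le\lceil\frac12\gamma(G)\rceil$.
\end{thm}

The parts in Theorem~\ref{t:main} are not assumed to satisfy either conjecture. Both theorems are tight: the clique-blowup of $C_5$ with all parts of size $p$ has $\gamma=5p$ and $\chi=\lceil 5p/2\rceil$. They contain the following earlier cases of Conjecture~\ref{c:reed}.
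\begin{itemize}\itemsep=0pt
\item Graphs with a disconnected complement \cite{Rab}.
\item Odd-hole-free graphs and ($P_5$,\,$C_4$)-free graphs \cite{AKS}.
\item The expansions of bipartite graphs and of odd holes treated in \cite{FV2}.
\item ($P_5$,\,house,\,dart)-free graphs, and well-hooped ($P_6$,\,$K_6$)-free graphs \cite{FV1}.
\end{itemize}
They do not cover the class of all $P_5$-free graphs.

A graph is \emph{critical} if deleting any vertex lowers its chromatic number, and $\chi_f$ denotes the fractional chromatic number. We deduce Theorem~\ref{t:main} from the next statement, which is proved in Section~\ref{s:crit}.

\begin{thm}\label{t:crit}
Let $G$ be a critical graph which is an expansion of a connected graph $H$ with at least two vertices. Then $\gamma(G)\ge2\chi(G)-1$ in each of the following cases:
\begin{enumerate}\itemsep=0pt
\item[(1)] $H$ is odd-hole-free.
\item[(2)] $H$ is $3K_1$-free.
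\item[(3)] $H$ is claw-free, and every clique-blowup $B$ of $H$ satisfies
\[
\chi(B)\le\max\{\omega(B)+1,\lceil\chi_f(B)\rceil\}.
\]
\end{enumerate}
\end{thm}

\pf{Theorem~\ref{t:main}, assuming Theorem~\ref{t:crit}}
Let $G'$ be a critical induced subgraph of $G$ with $\chi(G')=\chi(G)$. It is an expansion of an induced subgraph $H'$ of $H$. As $H$ has no isolated vertex, every part of $G$ has chromatic number less than $\chi(G)$; so $H'$ has at least two vertices. By Lemma~\ref{l:blowup} below, $H'$ is an atom, and hence is basic.

Line graphs of multigraphs and proper circular-arc graphs are claw-free, and both classes are closed under taking clique-blowups. The Goldberg--Seymour conjecture, proved by Chen, Jing and Zang \cite{CJZ}, states that the line graph $B$ of a loopless multigraph of maximum degree $D$ satisfies $\chi(B)\le\max\{D+1,\lceil\chi_f(B)\rceil\}$; here $D\le\omega(B)$. Niessen and Kind \cite{NK} proved that $\chi(B)=\lceil\chi_f(B)\rceil$ for every proper circular-arc graph $B$. Thus one of the cases of Theorem~\ref{t:crit} applies to $G'$, and $\gamma(G)\ge\gamma(G')\ge2\chi(G)-1$.
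\epf

A \emph{module} is a set $X$ of vertices such that each vertex outside $X$ is adjacent to all or none of $X$. A graph is \emph{prime} if every module with at least two vertices is the whole vertex-set.

\medskip
\pf{Theorem~\ref{t:classes}}
We may assume that $G$ is connected and has at least two vertices. Choose a smallest graph $H$ with at least two vertices such that $G$ is an expansion of $H$. Then $H$ is connected and prime, and is isomorphic to an induced subgraph of $G$. By Theorem~\ref{t:main}, it suffices to show that $H$ is basic.

If $G$ is well-hooped, then so is $H$, and by Lemma~\ref{l:hoop} below, $H$ is odd-hole-free or is an odd hole; an odd hole is a line graph. Fouquet \cite{Fou} showed that a prime ($P_5$,\,house)-free graph is $C_5$ or is $C_5$-free. Karthick, Maffray and Pastor \cite{KMP} showed that a prime (house,\,bull)-free graph containing an induced $C_5$ is triangle-free. Taking complements, a prime ($P_5$,\,bull)-free graph is $C_5$-free or $3K_1$-free. Since ($P_5$,\,$C_5$)-free graphs have no odd hole, $H$ is basic in every case.
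\epf

Section~\ref{s:prel} collects notation and some lemmas on single graphs. In Section~\ref{s:exp} we compare an expansion with a clique-blowup of the same chromatic number, and in Section~\ref{s:crit} we prove Theorem~\ref{t:crit}.

\section{Preliminaries}\label{s:prel}

We write $|G|$ for the number of vertices of $G$, and $G^c$ for its complement. A graph is \emph{anticonnected} if its complement is connected. An \emph{odd hole} is an induced cycle of odd length at least five. The \emph{claw} is $K_{1,3}$, the graph $3K_1$ consists of three pairwise nonadjacent vertices, the \emph{house} is the complement of the five-vertex path $P_5$, and the \emph{bull} is a triangle with two disjoint pendant edges. A graph is \emph{$F$-free} if no induced subgraph is isomorphic to $F$.

The parameter $\gamma$ does not increase when we pass to an induced subgraph. We also use the following standard facts.
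\begin{enumerate}\itemsep=0pt
\item[(O1)] If $S$ is a maximal stable set of $G$ and $S\ne V(G)$, then $\gamma(G-S)\le\gamma(G)-1$ and $\chi(G-S)\ge\chi(G)-1$.
\item[(O2)] A critical graph $G$ is an atom and has minimum degree at least $\chi(G)-1$.
\item[(O3)] (Gallai \cite{Gal}) A critical anticonnected graph $G$ satisfies $|G|\ge2\chi(G)-1$.
\item[(O4)] (Gallai; see \cite{LP}) If every vertex of a connected graph $F$ is missed by some maximum matching, then $F-v$ has a perfect matching for every vertex $v$. In particular, $F$ is a single vertex or is not bipartite.
\end{enumerate}

The first lemma is an averaged form of King's result \cite{King} on $3K_1$-free graphs.

\begin{lemma}\label{l:alpha2}
Let $G$ be a critical $3K_1$-free graph which is not complete. Then $|G|+\omega(G)\ge2\chi(G)+1$, and $G^c$ has an odd hole on whose vertices the average of $\gamma_G$ is at least $2\chi(G)-1$.
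\end{lemma}

\pf{Lemma~\ref{l:alpha2}}
Let $F:=G^c$, let $t$ be its number of components, and let $\nu$ be the size of a maximum matching of $F$. Since $F$ is triangle-free, $\chi(G)=|G|-\nu$. Since $G$ is critical, every vertex is missed by some maximum matching of $F$. By (O4), $2\chi(G)=|G|+t$, and $F$ has an odd hole $v_1v_2\cdots v_qv_1$.

Take indices modulo $q$. The set $N_F(v_{a+1})$, together with one vertex from every other component of $F$, is a clique of $G$ containing $v_a$. So $\omega_G(v_a)\ge d_F(v_{a+1})+t-1\ge t+1$, which gives the first assertion. As $d_G(v_a)=|G|-1-d_F(v_a)$, we also have
\[
\gamma_G(v_a)\ge2\chi(G)-1+d_F(v_{a+1})-d_F(v_a).
\]
Summing over $a$ gives the second assertion.
\epf

For a graph $M$, define its \emph{loss} $\ell(M)$ and its \emph{surplus} $\sigma(M)$ by
\[
\ell(M):=2\chi(M)-\gamma(M),\qquad \sigma(M):=|M|+\omega(M)-2\chi(M).
\]
Both vanish for complete graphs. The inequality $\sigma\ge0$ is well known, and the second inequality below is a local version of Rabern's bound $4\chi\le|M|+2\omega+\Delta+1$ from \cite{Rab}.

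\begin{lemma}\label{l:loss}
Every graph $M$ satisfies $\sigma(M)\ge0$ and $\ell(M)\le\sigma(M)$.
\end{lemma}

\pf{Lemma~\ref{l:loss}}
The vertices missed by a maximum matching of $M^c$ form a clique of $M$. Using them and the matched pairs as color classes gives $2\chi(M)\le|M|+\omega(M)$.

The second assertion says that $4\chi(M)\le|M|+\omega(M)+\gamma(M)$. We use induction on $|M|$, and may assume that $M$ is critical and not complete. If $M$ is $3K_1$-free, Lemma~\ref{l:alpha2} applies. Otherwise delete a maximal stable set of size at least three. By (O1), the left side decreases by at most four and the right side by at least four.
\epf

The last lemma of this section is essentially an observation from \cite{FV1}; we include a proof.

\begin{lemma}\label{l:hoop}
If a prime well-hooped graph $H$ has an odd hole $C$, then $H=C$.
\end{lemma}

\pf{Lemma~\ref{l:hoop}}
Let $C=v_1v_2\cdots v_qv_1$, with indices modulo $q$. Let $X_a$ consist of $v_a$ and all vertices outside $C$ whose neighborhood in $C-v_a$ is $\{v_{a-1},v_{a+1}\}$.

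Suppose that $X_a$ is not a module. Then there are $x\in X_a\setminus\{v_a\}$ and $y\notin X_a\cup V(C)$ such that $y$ is adjacent to exactly one of $x$ and $v_a$. Replacing $v_a$ by $x$ gives a second odd hole. The positions of the neighbors of $y$ on the two holes form sets $J$ and $J\cup\{a\}$, in some order, with $a\notin J$. Each of these has size $0$, $2$, $3$ or $q$. So $J\cup\{a\}$ consists of three consecutive positions, and $J$ of two nonconsecutive ones. Hence $J=\{a-1,a+1\}$ and $y\in X_a$, a contradiction.

Since $H$ is prime, $X_a=\{v_a\}$ for every $a$. Since $H$ is well-hooped, $V(C)$ is then a module, and so $H=C$.
\epf

\section{Properties of expansions}\label{s:exp}

Throughout this section, $G$ is an expansion of $H$ with parts $M_i$. We write $i\sim j$ if $ij\in E(H)$, and put
\[
c_i:=\chi(M_i),\qquad \omega_i:=\omega(M_i),\qquad \ell_i:=\ell(M_i),\qquad \sigma_i:=\sigma(M_i).
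\]
Thus $\gamma(M_i)=2c_i-\ell_i$ and $|M_i|=2c_i-\omega_i+\sigma_i$. The \emph{associated blowup} $B$ is the clique-blowup of $H$ in which $i$ is replaced by a clique $Q_i$ of size $c_i$.

Let $\Omega_i$ be the maximum of $\sum_{j\in K}\omega_j$ over all cliques $K\subseteq N_H(i)$. Considering a vertex at which $\gamma(M_i)$ is attained, we get
\begin{equation}\label{e:gamma}
\gamma(G)\ \ge\ \gamma(M_i)+\Omega_i+\sum_{j\sim i}|M_j|
\ =\ 2c_i-\ell_i+\Omega_i+\sum_{j\sim i}(2c_j-\omega_j+\sigma_j).
\end{equation}

\begin{lemma}\label{l:blowup}
We have $\chi(G)=\chi(B)$. If $G$ is critical, then $B$ and all parts of $G$ are critical, and $H$ is an atom.
\end{lemma}

\pf{Lemma~\ref{l:blowup}}
Each of $G$ and $B$ is $k$-colorable if and only if every $i\in V(H)$ can be given a set of $c_i$ out of $k$ colors, with disjoint sets on adjacent vertices. So $\chi(G)=\chi(B)$.

Let $G$ be critical and let $x\in V(M_i)$. The first assertion, applied to $G-x$, shows that deleting $x$ must lower $c_i$, and that deleting a vertex of $Q_i$ lowers $\chi(B)$. So $M_i$ and $B$ are critical. By (O2), $B$ is an atom, and hence so is $H$.
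\epf

Let $\beta_i$ be the common value of $\gamma_B$ on $Q_i$. The next lemma expresses that the loss of a part is paid for by its surplus, which is counted at every neighboring part.

\begin{lemma}\label{l:avg}
If $W\subseteq V(H)$ is nonempty and $H[W]$ has no isolated vertex, then
\[
\gamma(G)\ge\frac1{|W|}\sum_{i\in W}\beta_i .
\]
\end{lemma}

\pf{Lemma~\ref{l:avg}}
Fix $i$, and choose a clique $K\subseteq N_H(i)$ maximizing $\sum_{j\in K}c_j$. Then
\[
\beta_i=2c_i+\sum_{j\sim i}c_j+\sum_{j\in K}c_j .
\]
For $j\in K$ we use $|M_j|+\omega_j=2c_j+\sigma_j$, and for the other neighbors $j$ of $i$ we use $|M_j|\ge c_j+\sigma_j$. Since $\Omega_i\ge\sum_{j\in K}\omega_j$, it follows from (\ref{e:gamma}) and Lemma~\ref{l:loss} that
\[
\gamma(G)\ge\beta_i-\sigma_i+\sum_{j\sim i}\sigma_j .
\]
Sum this over $i\in W$. Every vertex of $W$ has a neighbor in $W$, so every $\sigma_j$ has a nonnegative coefficient in the sum. As $\sigma_j\ge0$, the lemma follows.
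\epf

For $H=K_2$, Lemma~\ref{l:avg} says that $\ell(G)\le0$ whenever $G$ is not anticonnected. We use this to sharpen Lemma~\ref{l:loss}.

\begin{lemma}\label{l:sharp}
Every critical anticonnected graph $M$ satisfies $\sigma(M)-\ell(M)\ge\omega(M)-2$.
\end{lemma}

\pf{Lemma~\ref{l:sharp}}
By (O3), it is enough to prove that every graph $M$ satisfies
\[
\ell(M)\le\max\{0,\ |M|-2\chi(M)+2\}.
\]
We use induction on $|M|$, and may assume that $M$ is critical and not complete. By the remark above, we may also assume that $M$ is anticonnected. So $|M|-2\chi(M)+1\ge0$ by (O3). If $M$ is $3K_1$-free, then $\ell(M)\le1$ by Lemma~\ref{l:alpha2}, as required. Otherwise let $S$ be a maximal stable set of size at least three. Then $\chi(M-S)=\chi(M)-1$, and (O1) and the induction hypothesis give
\[
\ell(M)\le1+\ell(M-S)\le1+\max\{0,\ |M|-2\chi(M)+1\}=|M|-2\chi(M)+2 .
\]
This proves Lemma~\ref{l:sharp}.
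\epf

\section{Critical expansions}\label{s:crit}

We treat the three cases of Theorem~\ref{t:crit} in turn, keeping the notation of Section~\ref{s:exp}. Under the hypotheses of that theorem, $B$ is critical and $\chi(B)=\chi(G)$, by Lemma~\ref{l:blowup}.

\subsection{Expansions of odd-hole-free graphs}

\pf{Theorem~\ref{t:crit}(1)}
We apply the Kempe chain argument of \cite{AKS} to $B$. An odd hole of $B$ meets each $Q_i$ at most once, so $B$ is odd-hole-free. Let $v\in V(B)$, and color $B-v$ with $\chi(B)-1$ colors. Every color occurs in $N_B(v)$. Let $R$ be the set of neighbors of $v$ whose color occurs there only once. Then $d_B(v)\ge2(\chi(B)-1)-|R|$.

Suppose that $x,y\in R$ are nonadjacent. They lie in the same component of the subgraph induced by their two colors, since otherwise exchanging these colors on the component of $x$ frees a color for $v$. A shortest path from $x$ to $y$ in this component has odd length at least three, and its interior contains no neighbor of $v$. Together with $v$ it forms an odd hole, a contradiction.

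So $R\cup\{v\}$ is a clique, and $\gamma_B(v)\ge2\chi(B)$. As $v$ is arbitrary, Lemma~\ref{l:avg} with $W=V(H)$ gives $\gamma(G)\ge2\chi(G)$.
\epf

\subsection{Expansions of $3K_1$-free graphs}

\pf{Theorem~\ref{t:crit}(2)}
If $H$ is complete, then case (1) applies. Otherwise $B$ is a critical $3K_1$-free graph which is not complete. Let $C$ be the odd hole of $B^c$ given by Lemma~\ref{l:alpha2}. Distinct vertices of $C$ have distinct neighborhoods in $B^c$, so they lie in distinct cliques $Q_i$. Let $W$ be the set of the corresponding vertices of $H$. Then $H[W]$ is the complement of an odd hole, and so has no isolated vertex. By Lemmas~\ref{l:alpha2} and~\ref{l:avg}, $\gamma(G)\ge2\chi(G)-1$.
\epf

\subsection{Expansions of claw-free graphs}

Here we bound $\chi_f(B)$ in terms of $\gamma(G)$. The known bound $\chi_f(B)\le\frac12\gamma(B)$ does not suffice, since $\gamma(B)$ can exceed $\gamma(G)$. We use the fractional coloring procedure of Reed and McDiarmid (see \cite{King,MR}), with an estimate that takes the parts into account. As in the work of Edwards and King \cite{EK}, the estimate is applied at both ends of an edge.

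\begin{lemma}\label{l:frac}
Let $G$ be an expansion of a claw-free graph $H$ without isolated vertices, and suppose that all parts are critical and anticonnected. Then the associated blowup $B$ satisfies $\chi_f(B)\le\lceil\frac12\gamma(G)\rceil$.
\end{lemma}

\pf{Lemma~\ref{l:frac}}
Let $k:=\lceil\frac12\gamma(G)\rceil$, and consider the following process in continuous time. At time $0$, every vertex of $B$ has weight $0$ and $U=V(B)$. While $U\ne\emptyset$, let $S$ be a uniformly random maximum stable set of $B[U]$, and increase the weight of each vertex $v$ at rate $\Pr(v\in S)$. A vertex leaves $U$ as soon as its weight reaches $1$. The process is deterministic, and its rates change only when $U$ does. Giving each stable set the time integral of its probability yields a fractional coloring of $B$ whose total weight is the time at which $U$ becomes empty. So it suffices to show that this time is at most $k$.

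By symmetry, all vertices of $Q_i$ always have the same weight. Denote their weight at time $\tau$ by $1-r_i(\tau)$, and the rate at which it increases by $\rho_i$. Thus $\rho_i=0$ after $Q_i$ has left $U$.

\begin{claim}\label{cl:rate}
While $Q_i\subseteq U$, we have $2\le(2c_i+\Omega_i)\rho_i+\sum_{j\sim i}(2c_j-\omega_j)\rho_j$.
\end{claim}

\pf{Claim~\ref{cl:rate}}
For $v\in S$, let $L_v$ be the set of vertices of $U\setminus S$ whose only neighbor in $S$ is $v$; for $v\notin S$, let $L_v:=\emptyset$. Since $S$ is a maximum stable set, $L_v$ is a clique. For adjacent vertices $u,v$ of $B$, exchanging $u$ and $v$ in $S$ shows that $\Pr(u\in L_v)=\Pr(v\in L_u)$. Call this number $p(u,v)$; it is at most $\Pr(u\in S)$.

Fix $v\in Q_i$. If $v\notin S$, then either $v$ has at least two neighbors in $S$, or $v\in L_u$ for some neighbor $u\in S$. Taking expectations,
\begin{equation}\label{e:basic}
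2\le2\rho_i+\sum_{u\in N_B(v)}\bigl(\Pr(u\in S)+p(u,v)\bigr).
\end{equation}
The vertices of $Q_i\setminus\{v\}$ contribute at most $2(c_i-1)\rho_i$ to the sum. For $j\sim i$ and $u\in Q_j$, since $\omega_j\le c_j$, we have
\[
\Pr(u\in S)+p(u,v)\le\Bigl(2-\frac{\omega_j}{c_j}\Bigr)\rho_j+\frac{\omega_j}{c_j}\Pr(u\in L_v).
\]
The neighbors $j$ of $i$ for which $Q_j$ meets $L_v$ form a clique of $H$. Hence
\[
\sum_{j\sim i}\sum_{u\in Q_j}\frac{\omega_j}{c_j}\Pr(u\in L_v)
=\mathbb E\sum_{j\sim i}\omega_j\frac{|L_v\cap Q_j|}{c_j}
\le\Omega_i\Pr(v\in S)=\Omega_i\rho_i .
\]
Substituting these bounds in (\ref{e:basic}) proves Claim~\ref{cl:rate}. \ecl

Suppose that $Q_i$ does not leave $U$ before time $\tau$. Integrate Claim~\ref{cl:rate} over $[0,\tau]$ and subtract the result from (\ref{e:gamma}). As $2k\ge\gamma(G)$, we obtain
\begin{equation}\label{e:key}
2(k-\tau)\ \ge\ (2c_i+\Omega_i)\,r_i(\tau)-\ell_i+\sum_{j\sim i}\bigl(\sigma_j+(2c_j-\omega_j)\,r_j(\tau)\bigr).
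\end{equation}
Every term of the last sum is nonnegative.

\begin{claim}\label{cl:iso}
If $r_i(k)>0$, then $\omega_i\ge2$, and $r_j(k)=0$ for every $j\sim i$.
\end{claim}

\pf{Claim~\ref{cl:iso}}
Let $j\sim i$. By (\ref{e:key}) with $\tau=k$ and by Lemma~\ref{l:loss}, we have $\sigma_i\ge\ell_i>\sigma_j\ge0$. So the critical graph $M_i$ is not $K_1$, and $\omega_i\ge2$. If also $r_j(k)>0$, the same argument gives $\sigma_j>\sigma_i$, a contradiction. \ecl

Suppose now that $r_i(k)>0$ for some $i$.

\begin{claim}\label{cl:one}
$\Omega_i=1$.
\end{claim}

\pf{Claim~\ref{cl:one}}
Choose $j\sim i$ such that $Q_j$ leaves $U$ last, say at time $\tau$. By Claim~\ref{cl:iso}, $\tau\le k$. Let $r:=r_i(\tau)$, so that $0<r\le1$. Between times $\tau$ and $k$, the clique $Q_i$ is a component of $B[U]$, and so $\rho_i=1/c_i$. As $r_i(k)>0$, this gives $k-\tau<c_ir$.

Now apply (\ref{e:key}) at time $\tau$, first to $i$ and then to $j$:
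\[
2c_ir>(2c_i+\Omega_i)r-\ell_i+\sigma_j,\qquad
2c_ir>-\ell_j+\sigma_i+(2c_i-\omega_i)r .
\]
Adding these inequalities, and using Lemmas~\ref{l:loss} and~\ref{l:sharp}, we get
\[
(\omega_i-\Omega_i)\,r>(\sigma_i-\ell_i)+(\sigma_j-\ell_j)\ge\omega_i-2\ge0 .
\]
Since $0<r\le1$, it follows that $\omega_i-\Omega_i>\omega_i-2$. So $\Omega_i=1$. \ecl

By Claim~\ref{cl:one}, the neighbors of $i$ in $H$ are pairwise nonadjacent, and their parts are edgeless. These parts are critical, so each is a single vertex. As $H$ is claw-free, there are at most two of them. Until time $k$, every maximum stable set of $B[U]$ contains a vertex of $Q_i$ or a neighbor of $Q_i$. So at time $k$ the total weight of these at most $c_i+2$ vertices is at least $k$. As $r_i(k)>0$, we get $k<c_i+2$.

On the other hand, let $j\sim i$. Then $\gamma(M_j)=2$ and $\Omega_j\ge\omega_i\ge2$, and $|M_i|\ge2c_i-1$ by (O3). So (\ref{e:gamma}), applied to $j$, gives $2k\ge2c_i+3$. Since $k$ is an integer, $k\ge c_i+2$. This contradiction proves Lemma~\ref{l:frac}.
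\epf

\pf{Theorem~\ref{t:crit}(3)}
First suppose that $\chi(B)\le\omega(B)+1$. A maximum clique of $B$ is the union of the cliques $Q_i$, $i\in W$, for some clique $W$ of $H$. As $H$ has no isolated vertex, $|W|\ge2$. By (O2), every $i\in W$ satisfies
\[
\beta_i\ge\chi(B)+\omega(B)\ge2\chi(B)-1,
\]
and the conclusion follows from Lemma~\ref{l:avg}.

So we may assume that $\chi(B)\le\lceil\chi_f(B)\rceil$. Split every part $M_i$ into the subgraphs induced by the vertex-sets of the components of $M_i^c$. These subgraphs are anticonnected, and their chromatic numbers sum to $c_i$. They are critical, because $M_i$ is critical by Lemma~\ref{l:blowup}. Thus $G$ is an expansion, with critical anticonnected parts, of a clique-blowup $H^*$ of $H$, and the associated blowup is still $B$. The graph $H^*$ is claw-free and has no isolated vertex. By Lemma~\ref{l:frac},
\[
\chi(G)=\chi(B)\le\lceil\chi_f(B)\rceil\le\lceil\tfrac12\gamma(G)\rceil .
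\]
This completes the proof of Theorem~\ref{t:crit}.
\epf

\end{document}
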